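# P=W for all Hausel–Proudfoot varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dancso, McBreen and Shende proved P=W for the rational cohomology of the Hausel–Proudfoot varieties of a graph with a generic parameter. We prove it in intersection cohomology for every integer matrix, with no genericity assumption. In the smooth unimodular case, which contains theirs, we prove it with integer coefficients. For the affine varieties in that case we also prove the geometric P=W statement. For unimodular matrices and all parameters, we express the mixed Poincaré polynomial through the Hodge numbers of an elliptic arrangement complement. An example shows that P=W can fail for ordinary cohomology in the singular case.

## 1. Introduction

### 1.1. The spaces

Let $E$ be a finite set and $M\subset\mathbb Z^E$ a saturated sublattice of rank $d$. Put $N=\operatorname{Hom}(M,\mathbb Z)$, and let $a_e\in N$ be the restriction of the $e$-th coordinate. Put
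$$T=N\otimes U_1,\qquad K=\ker(U_1^E\to T).$$
A subset $J\subset E$ is *independent* if the $a_e$, $e\in J$, are linearly independent. We call $M$ *unimodular* if every such family is part of a basis of $N$. A connected graph $\Gamma$ gives the unimodular lattice $M=H_1(\Gamma,\mathbb Z)$.

Write $\mathbf i=\sqrt{-1}$ and $G=(\mathbb R/2\pi\mathbb Z)\times\mathbb C$. Let $U_1$ act with weights $(1,-1)$ on $\mathfrak B=\{(x,y)\in\mathbb C^2:1+xy\ne0\}$. The quotient map is
$$\mu:\mathfrak B\to G,\qquad \mu(x,y)=\big(\arg(1+xy),\ |x|^2-|y|^2+\mathbf i\log|1+xy|\big).$$
It is proper, and it is a principal circle bundle away from $0$.

Fix a parameter $\xi\in G^E$, with $\xi_e=(\theta_e,\ r_e+\mathbf i\tau_e)$. Put $B=M\otimes G$. The *Betti space* is
$$X=\{(p,b)\in\mathfrak B^E\times B:\ \mu(p_e)=a_e(b)+\xi_e\text{ for all }e\}/K .$$
It is an algebraic variety of dimension $2d$ (§2), affine when $r=0$. It has proper maps $\pi:X\to B$ and $h:X\to M_{\mathbb C}$, where $h$ is $\pi$ followed by the projection.

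The *Dolbeault space* $\mathfrak D$ is defined in the same way, with $\mathfrak B$ replaced by the Tate curve over a disc $\mathbb D$ centred at $0$. By [DMS, §11.1], the Tate curve is equivariantly diffeomorphic to $\mu^{-1}((\mathbb R/2\pi\mathbb Z)\times\mathbb D)$, compatibly with moment maps. This gives the open embedding
$$\mathfrak D=h^{-1}(\Omega)\subset X,\qquad \Omega=\{v\in M_{\mathbb C}: a_e(v)+r_e+\mathbf i\tau_e\in\mathbb D\text{ for all }e\},$$
and $h:\mathfrak D\to\Omega$ is the Hitchin map.

The Hausel–Proudfoot spaces of an arbitrary integer matrix are finite disjoint unions of these spaces, with $M$ the kernel of the matrix. An index with $a_e=0$ can be discarded without changing the spaces, so we assume all $a_e\ne0$.

For $J\subset E$ put $B_J=\{b\in B:a_e(b)+\xi_e=0\text{ for }e\in J\}$.

- A *layer* is a connected component of a nonempty $B_J$.
- A *flat* is the image of a layer in $M_{\mathbb C}$. It is a complex affine subspace.
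- $\xi$ is *simple* if $B_J=\emptyset$ for all dependent $J$. For graphs this is the genericity condition of [DMS].
- $\xi$ is *admissible* if $\Omega$ meets every flat. This holds for every $\theta$ when $r$ and $\tau$ are small. In [DMS] the Dolbeault space is studied with $r=\tau=0$.

We normalise the intersection complex $IC$ to be $\mathbb Q$ in degree $0$ on the smooth locus. It is a topological invariant [GM], so $IC_{\mathfrak D}=IC_X|_{\mathfrak D}$. We shift the middle perverse t-structure on $M_{\mathbb C}$ so that the constant sheaf in degree $0$ is perverse, and set
$$P_kIH^i(\mathfrak D)=\operatorname{im}\big(H^i(\Omega,{}^p\tau_{\le k}Rh_*IC)\to IH^i(\mathfrak D)\big).$$
This agrees with the convention of [DMS]. The same formula defines $P$ for constant coefficients, and for $X$ in place of $\mathfrak D$.

### 1.2. Previous results

The P=W conjecture for character varieties [dCHM] was proved for $GL_n$ in [MS] and [HMMS]. Su [Su] proves an intersection cohomology version for reductive groups and generic monodromy. Fu has announced the untwisted case (see the introduction of [HuS]). The geometric P=W conjecture of [KNPS] is known for compact curves in genus one [MMS] and in rank two [HuS]. Zhang proves P=W for isolated cluster varieties of full rank [Z1] or of dimension three [Z2]. These results do not cover general Hausel–Proudfoot varieties.

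For these varieties, the best result I know is the theorem of Dancso, McBreen and Shende [DMS]: *if $M$ comes from a graph, $\xi$ is simple and $r=\tau=0$, then $P_kH^*(\mathfrak D,\mathbb Q)=W_{2k}H^*(X,\mathbb Q)$.* They expect an extension to the orbifolds given by other matrices [DMS, Remark 1.2.1]. They also note that they have no conjecture for the mixed Poincaré polynomial. Law and Tong [LT] relate the combinatorial complex of [DMS] to the Tutte polynomial. Sundbo [Sun] computes the Betti numbers for graphs with $d=2$ and gives reduction formulas for other graphs.

### 1.3. New results

**Theorem A.** *Let $M$ be arbitrary and $\xi$ admissible. Restriction $IH^*(X,\mathbb Q)\to IH^*(\mathfrak D,\mathbb Q)$ is an isomorphism, under which*
$$W_{2k}IH^*(X,\mathbb Q)=W_{2k+1}IH^*(X,\mathbb Q)=P_kIH^*(\mathfrak D,\mathbb Q).$$
*For every $\xi$, admissible or not, the same identity holds for the perverse filtration of $h:X\to M_{\mathbb C}$.*

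For simple $\xi$ we have $IH^*=H^*$, so this includes the orbifold P=W expected in [DMS]. The next two theorems are new even in the original setting of [DMS].

**Theorem B.** *Let $M$ be unimodular and $\xi$ simple. Then Theorem A holds for $H^*(-,R)$, where $R$ is $\mathbb Z$ or any field.*

The weight filtration with these coefficients is recalled in §4.

**Theorem C (geometric P=W).** *Let $M$ be unimodular, $d\ge1$, $\xi$ simple and $r=0$. Then $X$ has a simple normal crossings compactification whose dual boundary complex $\mathcal D$ admits a homotopy equivalence $\phi:\mathcal D\to S^{2d-1}$ with*
$$\phi\circ\operatorname{ev}\simeq h/|h|$$
*outside a compact subset of $X$. Here $\operatorname{ev}$ is the usual map to $\mathcal D$, defined by a partition of unity near the boundary.*

For the next result let $M$ be unimodular and let $\mathcal E$ be an elliptic curve. Choose $\zeta\in\mathcal E^E$ so that
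$$\mathcal E_J=\{v\in M\otimes\mathcal E:a_e(v)+\zeta_e=0\text{ for }e\in J\}$$
is nonempty exactly when $B_J$ is. Such a $\zeta$ exists. The group generated by the $\xi_e$ has cyclic torsion, so it embeds in $\mathcal E$, and solvability of these equations in a divisible group depends only on the integer relations among the constants. Put $\mathcal M=(M\otimes\mathcal E)\setminus\bigcup_e\mathcal E_{\{e\}}$, and define
$$IP(X)=\sum_{k,i}\dim\operatorname{gr}^W_{2k}IH^i(X)\,q^kt^i,\qquad H_c(\mathcal M;u,v,t)=\sum_{a,b,j}h^{a,b}\big(H^j_c(\mathcal M)\big)u^av^bt^j.$$

**Theorem D.** *For unimodular $M$ and every $\xi$,*
$$IP(X)=(qt)^d\,H_c(\mathcal M;\ q,\ q^{-1}t^{-2},\ t).$$

This identifies two invariants; it is not a closed formula for either. For example, take $M=\mathbb Z^n/\mathbb Z(1,\dots,1)$ with the forms $v_j-v_k$, and $\xi=0$. Then $\mathcal M$ is the space of $n$ distinct ordered points of $\mathcal E$, modulo translation.

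**Proposition E.** *For the graph $K_{2,4}$ there is a parameter with $r=\tau=0$ such that $P_0H^3(\mathfrak D,\mathbb Q)\ne W_0H^3(X,\mathbb Q)$.*

So intersection cohomology is needed in Theorem A.

**Method.** We do not use deletion–contraction. We show that both filtrations are kernels of restriction to the same open sets. For $P$ this is a variant of the flag description of de Cataldo and Migliorini [dCM]. For $W$ we use Kirwan's stratification [Ki] for the residual torus action, with a different Euclidean metric for each step of the filtration.

## 2. Geometry of the Betti space

### 2.1. The algebraic structure

Put $A=M\otimes\mathbb C^*$, $\eta_e=\exp(\tau_e+\mathbf i\theta_e)$, and
$$Y=\{(x,y,z)\in\mathbb C^E\times\mathbb C^E\times A:\ 1+x_ey_e=\eta_ez^{a_e}\text{ for all }e\}.$$
Let $\ell_e=a_e+r_e$, an affine function on $M_{\mathbb R}$. For $J\subset E$ define, with $e$ running over $J$,
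$$H_J=\{\ell_e=0\}\subset M_{\mathbb R},\qquad H'_J=\{a_e+\tau_e=0\}\subset M_{\mathbb R},\qquad A_J=\{\eta_ez^{a_e}=1\}\subset A.$$
To $p=(x,y,z)\in Y$ attach the polyhedron
$$\Delta(p)=\{u\in M_{\mathbb R}:\ \ell_e(u)\le0\text{ if }x_e=0,\quad \ell_e(u)\ge0\text{ if }y_e=0\}.$$
The usual criterion for torus actions says that $p$ is $r$-semistable for $K_{\mathbb C}$ exactly when $\Delta(p)\neq\emptyset$.

The Kempf–Ness theorem identifies $X$ homeomorphically with the GIT quotient $Y^{ss}/\!/K_{\mathbb C}$, which we give its reduced structure. It is the locally closed subvariety of the Lawrence toric variety $\mathbb C^{2E}/\!/_rK_{\mathbb C}$ of [HS] on which $(1+x_ey_e)_e\in\eta A$. Let $f:X\to A$ be the morphism given by $z$, and let $\operatorname{Log}:A\to M_{\mathbb R}$ be induced by $\log|\cdot|$. Then
$$\operatorname{Im}h=\operatorname{Log}\circ f.\tag{1}$$

Call $r$ *generic* if $H_J=\emptyset$ for all dependent $J$. This implies that $\xi$ is simple.

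**Lemma 2.1.** *If $\xi$ is simple, then $X$ is a geometric quotient and an orbifold of pure dimension $2d$. If $M$ is also unimodular, then $X$ is smooth.*

*Proof.* Let $p\in Y^{ss}$ and $J=\{e:x_e=y_e=0\}$. Then $\emptyset\ne\Delta(p)\subset H_J$ and $z\in A_J$. So $B_J\ne\emptyset$, and $J$ is independent. It follows that the equations of $Y$ have independent differentials at $p$, and $Y^{ss}$ is smooth of dimension $|E|+d$. The stabiliser of $p$ is $\ker((\mathbb C^*)^J\to N\otimes\mathbb C^*)$. It is finite, and trivial in the unimodular case. Finally, $\dim K_{\mathbb C}=|E|-d$. ∎

### 2.2. Cells

Assume $\xi$ is simple. Let $J$ be independent, with $|J|=c$. For each $e$ choose one of the coordinates $x_e,y_e$; call it $w_e$, and call the other $w'_e$. Consider
$$\hat S=\{p\in Y:\ w_e=0\iff e\in J\}.$$
The functions $z$, $(w_e)_{e\notin J}$ and $(w'_e)_{e\in J}$ identify $\hat S$ with $A_J\times(\mathbb C^*)^{E\setminus J}\times\mathbb C^J$. If $\hat S\subset Y^{ss}$, we call $S=\hat S/K_{\mathbb C}\subset X$ a *cell of type $J$*.

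We have $S=A_J\times F$ with $F=((\mathbb C^*)^{E\setminus J}\times\mathbb C^J)/K_{\mathbb C}$. Scaling $\mathbb C^J$ retracts $F$ onto the algebraic torus with character lattice $M_J=M\cap\mathbb Z^{E\setminus J}$. Also, $A_J$ is a nonempty finite disjoint union of translates of a torus of dimension $d-c$. Hence:

- **(C1)** $S$ is an orbifold of pure codimension $c$, and $H^l(S,\mathbb Q)$ is pure of weight $2l$.
- **(C2)** If $M$ is unimodular, then $S\cong(\mathbb C^*)^{2d-2c}\times\mathbb C^c$.
- **(C3)** The map $\operatorname{Log}\circ f:S\to H'_J$ is a trivial fibre bundle.

Given a finite family of affine subspaces, an *$s$-window* is a convex open set that meets exactly the members of codimension at most $s$. For complex subspaces we use complex codimension. For $s<0$ we take the empty set.

For $s\ge0$, every finite family in $M_{\mathbb R}$ has an $s$-window that is an ellipsoid whose closure misses the members of codimension greater than $s$. To construct one, take a large ball in a general affine subspace of dimension $\min(s,d)$ and thicken it slightly. Small translates of this ellipsoid have the same property.

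**Proposition 2.2.** *Let $r$ be generic and fix $s\in\mathbb Z$. Then $X$ is a disjoint union of cells $S_J$, one of each independent type $J$. They can be ordered so that every initial union is Zariski open and the cells with $|J|\le s$ come first. The order and the choices of coordinates $w_e$ do not depend on $\eta$.*

*Proof.* We may assume $s\ge0$. Choose a Euclidean structure on $M_{\mathbb R}$ and a point $o$ so that the open unit ball about $o$ is an ellipsoid as above for the nonempty $H_J$. For independent $J$, let $u_J$ be the point of $H_J$ nearest to $o$, and write
$$\langle u_J-o,\ \cdot\ \rangle=\sum_{e\in J}\lambda_{J,e}\,a_e .$$
The numbers $\lambda_{J,e}$ for $e\in J$, and $\ell_e(u_J)$ for $e\notin J$, are affine functions of $o$. None of them vanishes identically; for the second kind this uses that $r$ is generic. After moving $o$ slightly, all of them are nonzero.

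For $p\in Y^{ss}$ let $u(p)$ be the point of $\Delta(p)$ nearest to $o$, and put $J=\{e:\ell_e(u(p))=0\}$. Then $\Delta(p)$ contains a neighbourhood of $u(p)$ in $H_J$, so $u(p)=u_J$.

Conversely, fix $J$ and let $p\in Y$. We have $u_J\in\Delta(p)$ exactly when, for all $e\notin J$,
$$x_e\ne0\text{ if }\ell_e(u_J)>0,\qquad y_e\ne0\text{ if }\ell_e(u_J)<0.$$
Given this, $u_J$ is the nearest point exactly when $\sum_{e\in J}\lambda_{J,e}a_e$ is nonnegative on the tangent cone of $\Delta(p)$ at $u_J$. Since $J$ is independent, this says that for all $e\in J$,
$$y_e=0\text{ if }\lambda_{J,e}>0,\qquad x_e=0\text{ if }\lambda_{J,e}<0.$$
Thus $\{p:u(p)=u_J\}/K_{\mathbb C}$ is a cell $S_J$ of type $J$.

Order the cells by $|u_J-o|$, breaking ties arbitrarily. Those with $|J|\le s$ have $|u_J-o|<1$ and come first. Every $p$ has a Zariski neighbourhood on which $\Delta(p')\supset\Delta(p)$. Since nearest points are unique, either $u(p')=u(p)$ or $u(p')$ is strictly closer to $o$. So initial unions are open. ∎

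### 2.3. A partial resolution

Let $\xi$ be arbitrary. Choose a generic $r'$ close to $r$, and let $\tilde X$ be the Betti space for $(\eta,r')$. Every $r'$-semistable point is $r$-semistable, so there is a morphism
$$\nu:\tilde X\to X$$
over $A$. Up to reduced structures, it is a base change of the projective birational map $\mathbb C^{2E}/\!/_{r'}K_{\mathbb C}\to\mathbb C^{2E}/\!/_rK_{\mathbb C}$. So $\nu$ is projective and surjective, and it is an isomorphism where all $x_ey_e\neq0$.

The variety $\tilde X$ has pure dimension $2d$, and its only cell of that dimension is the torus $S_\emptyset$. Hence $\tilde X$ and $X$ are irreducible, and $\nu$ is birational. If $\xi$ is simple, both quotients are geometric. Surjectivity then forces the semistable loci to agree, so $\nu$ is an isomorphism.

## 3. The perverse filtration

Let $R$ be $\mathbb Z$ or a field. Let $\mathcal T\subset D^b_c(M_{\mathbb C},R)$ be the triangulated subcategory generated by the constant sheaves $Q_L$, where $L$ is a flat and $Q$ is a finitely generated $R$-module.

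**Lemma 3.1.** *If $\mathcal F=R_X$, or if $R=\mathbb Q$ and $\mathcal F=IC_X$, then $Rh_*\mathcal F\in\mathcal T$.*

*Proof.* For a layer $Z$, let $Z^\circ$ be the complement in $Z$ of all smaller layers. We first show that the cohomology sheaves of $R\pi_*\mathcal F$ are locally constant on $Z^\circ$.

Let $b\in Z^\circ$ and $I=\{e:b\in B_{\{e\}}\}$, and write $M_{\mathbb R}=I^\perp\oplus M'$. A neighbourhood of $b$ is a product $V_1\times V_2$ of small balls in $I^\perp\otimes\mathbb R^3$ and $M'\otimes\mathbb R^3$, in which $Z^\circ$ is $V_1\times0$. For $e\in I$, the function $a_e+\xi_e$ does not depend on the first factor. For $e\notin I$, it takes values in a ball over which $\mu$ is a trivial circle bundle. Therefore $\pi^{-1}(V_1\times V_2)\cong V_1\times X'$ over $V_1\times V_2$, for a space $X'$ that is proper over $V_2$.

Since $\mathcal F$ is constructible, its cohomology sheaves are locally constant on a nonempty open part of each slice $V_1\times\{p\}$. The homeomorphisms of $V_1$ act transitively on the slice, and they preserve $\mathcal F$ up to isomorphism by topological invariance. So these sheaves are constant on every slice. By [KS, Proposition 2.7.8], $\mathcal F$ is pulled back from $X'$. By proper base change, $R\pi_*\mathcal F$ is pulled back from $V_2$. This proves local constancy. The stalks are finitely generated, since the fibres of $\pi$ are compact $T$-orbits.

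Smaller layers have real codimension at least $3$ in $Z$. Hence every local system on $Z^\circ$ extends to a local system $\mathcal L$ on $Z$. The sequences
$$0\to j_!(\mathcal L|_{Z^\circ})\to\mathcal L\to\mathcal L|_{Z\setminus Z^\circ}\to0$$
and induction on dimension show that $R\pi_*\mathcal F$ lies in the triangulated category generated by local systems on layers. A layer is the product of a compact torus and a flat $L$. The direct image of a local system on it therefore has constant cohomology sheaves on $L$. ∎

**Lemma 3.2.** *Let $\mathcal K\in\mathcal T$.*

1. *If $\Omega$ meets every flat, then $H^*(M_{\mathbb C},\mathcal K)\to H^*(\Omega,\mathcal K)$ is an isomorphism that identifies the perverse filtrations.*
2. *If $U$ is an $(i-k-1)$-window for the flats, then*
$$P_kH^i(M_{\mathbb C},\mathcal K)=\ker\big(H^i(M_{\mathbb C},\mathcal K)\to H^i(U,\mathcal K)\big).$$

*Proof.* If $L$ has codimension $c$, then $Q_L[-c]$ is perverse, and it has no nonzero subobject or quotient with smaller support. Any subobject agrees generically with $Q'_L[-c]$ for some $Q'\subset Q$. Its image in $(Q/Q')_L[-c]$ has smaller support, so is zero. Its cokernel in $Q'_L[-c]$ is zero for the same reason. Thus all subquotients of $Q_L[-c]$ have the same form.

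It follows that iterated extensions of such objects form a Serre subcategory of the perverse sheaves, and that it contains the perverse cohomology of every object of $\mathcal T$. So ${}^p\tau_{\le k}\mathcal K$ is an iterated extension of objects $Q_L[-c-j]$ with $j\le k$. Likewise ${}^p\tau_{>k}\mathcal K$ is an iterated extension of such objects with $j\ge k+1$.

For a convex open set $U$, the complex $R\Gamma(U,Q_L)$ is $Q$ if $U$ meets $L$, and zero otherwise. Applying this to $\Omega$ and the truncations of $\mathcal K$ proves (1).

For (2), put $s=i-k-1$. The group $H^i(U,Q_L[-c-j])$ vanishes unless $c\le s$ and $i=c+j$, which is impossible for $j\le k$. The group $H^i(M_{\mathbb C},U;Q_L[-c-j])$ vanishes unless $c>s$ and $i=c+j$, which is impossible for $j\ge k+1$. Hence
$$H^i(U,{}^p\tau_{\le k}\mathcal K)=0,\qquad H^i(M_{\mathbb C},{}^p\tau_{>k}\mathcal K)\hookrightarrow H^i(U,{}^p\tau_{>k}\mathcal K).$$
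By the first statement, $P_k$ vanishes on $U$. By the second, a class that vanishes on $U$ maps to zero in $H^i(M_{\mathbb C},{}^p\tau_{>k}\mathcal K)$, and so lies in $P_k$. ∎

## 4. The weight filtration

We use the following facts about weights with coefficients in $R$, due to Gillet–Soulé [GS] and, in this form, Bondarko [Bo]. There is an exact *weight complex* functor from Voevodsky's effective geometric motives over $\mathbb C$ to the bounded homotopy category of Chow motives. For a motive $\mathsf M$ there is a spectral sequence $E_2^{p,w}(\mathsf M)\Rightarrow H^{p+w}(\mathsf M,R)$. Its row $E_2^{\bullet,w}$ is the cohomology of $H^w(-,R)$ applied to the weight complex. It defines a finite functorial filtration $W$, with $\operatorname{gr}^W_wH^i$ a subquotient of $E_2^{i-w,w}$. For a smooth variety this is the filtration from Deligne's spectral sequence of a normal crossings compactification, taken with coefficients in $R$.

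In particular, distinguished triangles give long exact sequences of $E_2$-terms. For $\mathbb Z(l)[i]$, the $E_2$-term is concentrated in total degree $i$ and weight $2l$.

**Proposition 4.1.** *Put $s=i-k-1$. Let $U\subset M_{\mathbb R}$ be an $s$-window for the nonempty $H'_J$, and let $V=(\operatorname{Log}\circ f)^{-1}(U)$. Then*
$$W_{2k}IH^i(X)=W_{2k+1}IH^i(X)=\ker\big(IH^i(X)\to IH^i(V)\big).$$
*If $M$ is unimodular and $\xi$ is simple, the same holds for $H^i(-,R)$.*

*Proof.* **Step 1: $r$ generic, rational coefficients.** Let $\emptyset=O_0\subset O_1\subset\cdots$ be the initial unions of Proposition 2.2. Let $O$ be the union of the cells with $|J|\le s$. If $S=O_j\setminus O_{j-1}$ has codimension $c$, the Thom isomorphism for rational homology manifolds gives
$$H^i(O_j,O_{j-1})\cong H^{i-2c}(S)(-c).\tag{2}$$
By (C1), this is pure of weight $2(i-c)$. So $H^i(O)$ has weights at least $2k+2$, and $H^i(X,O)$ has weights at most $2k$. The exact sequence of the pair gives
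$$W_{2k+1}H^i(X)\subset\ker\big(H^i(X)\to H^i(O)\big)\subset W_{2k}H^i(X),\tag{3}$$
so these three groups are equal.

By (C3), $V$ misses the cells with $|J|>s$, and $S_J\cap V\hookrightarrow S_J$ is a homotopy equivalence for $|J|\le s$. The Thom isomorphism commutes with restriction to the open set $V$. Induction and the five lemma give $H^*(O)\cong H^*(V)$, which finishes this case.

**Step 2: $M$ unimodular, $\xi$ simple, coefficients in $R$.** By §2.3 we may assume $r$ generic. The Gysin triangle identifies the motive of the pair $(O_j,O_{j-1})$ with $\mathsf M(S)(c)[2c]$. By (C2), this is a sum of motives $\mathbb Z(l+c)[l+2c]$. So its $E_2$-term in total degree $i$ is concentrated in weight $2(i-c)$.

The long exact sequences of $E_2$-terms now give $W_{2k+1}H^i(O,R)=0$ and $W_{2k}H^i(X,O;R)=H^i(X,O;R)$. These facts and the functoriality of $W$ give (3); strictness is not needed. The comparison of $O$ with $V$ is unchanged.

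**Step 3: arbitrary $\xi$.** The map $\nu$ is projective and birational, and $\tilde X$ is a rational homology manifold. By Saito's decomposition theorem [Sa], $IC_X$ is a direct summand of $R\nu_*\mathbb Q_{\tilde X}$ in the derived category of mixed Hodge modules. This gives a commutative square
$$\begin{array}{ccc}IH^i(X)&\hookrightarrow&H^i(\tilde X)\\ \downarrow&&\downarrow\\ IH^i(V)&\hookrightarrow&H^i(\nu^{-1}V)\end{array}$$
whose top arrow is strict for $W$. Since $\nu$ is a morphism over $A$, the set $\nu^{-1}V$ is the one to which Step 1 applies on $\tilde X$. Intersecting the conclusion of Step 1 with $IH^i(X)$ proves the proposition. ∎

**Proof of Theorems A and B.** Take $U$ and $V$ as in Proposition 4.1. Every flat has the form $H_J+\mathbf iH'_J$, and its complex codimension is the real codimension of $H'_J$. So $M_{\mathbb R}+\mathbf iU$ is an $s$-window for the flats. By (1), its preimage under $h$ is $V$.

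By Lemmas 3.1 and 3.2(2), $P_k$ in degree $i$ is the kernel of restriction from $X$ to $V$. By Proposition 4.1, this kernel is $W_{2k}=W_{2k+1}$. When $\xi$ is admissible, Lemma 3.2(1) transfers the statement to $\mathfrak D$. ∎

## 5. Proof of Theorem C

The plan is to replace $h$ by logarithms of regular functions and then use a section of $h$ to compute a degree. Huang and Su [HuS] use this plan for rank two character varieties.

**The dual complex is a sphere.** Simpson [Si, §2] shows the following. Removing from a smooth irreducible quasiprojective variety a smooth irreducible proper closed subvariety of the form $\mathbb A^1\times S'$ does not change the homotopy type of the dual boundary complex. By Proposition 2.2 and (C2), we may remove in turn all cells except $S_\emptyset\cong(\mathbb C^*)^{2d}$. Hence $\mathcal D\simeq S^{2d-1}$ for any simple normal crossings compactification.

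**Replacing $h$.** For $\lambda\in M$ put
$$g_\lambda=\prod_{\lambda_e>0}x_e^{\lambda_e}\prod_{\lambda_e<0}y_e^{-\lambda_e}.$$
Every $K_{\mathbb C}$-invariant monomial is some $g_\lambda$ times a monomial in the functions $x_ey_e\in\mathbb C[A]$. Choose a finite set $\Lambda\subset M$ such that the $g_\lambda$, $\lambda\in\Lambda$, generate $\mathbb C[X]$ over $\mathbb C[A]$. With $\log^+=\max(0,\log)$, define
$$h'=\sum_{\lambda\in\Lambda}(\log^+|g_\lambda|)\,\lambda+\mathbf i\operatorname{Log}\circ f.$$

We claim that the segment from $h$ to $h'$ avoids $0$ outside a compact set. Their imaginary parts agree, so we need only consider points with $\operatorname{Log}f=0$. At such points the $|x_ey_e|$ are bounded. Choose a representative with $|x_e|^2-|y_e|^2=a_e(\operatorname{Re}h)$, and put
$$b_e=\log^+|x_e|-\log^+|y_e|,\qquad\beta=\sum_eb_ea_e .$$
Each product $b_e\,a_e(\operatorname{Re}h)$ is nonnegative, and it is positive if $|a_e(\operatorname{Re}h)|>1$. Since $h$ is proper, $\beta(\operatorname{Re}h)>0$ outside a compact set.

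The bound on $|x_ey_e|$ gives $\log|x_e|\le b_e+C$ and $\log|y_e|\le-b_e+C$ for a uniform constant $C$. So $\log|g_\lambda|\le\beta(\lambda)+C'$ for $\lambda\in\Lambda$, and
$$\beta(\operatorname{Re}h')\ge\sum_{\lambda\in\Lambda}\log^+|g_\lambda|\,\big(\log^+|g_\lambda|-C'\big).$$
This is also positive outside a compact set, because $\max_\lambda|g_\lambda|$ is proper on $\{\operatorname{Log}f=0\}$. The claim follows.

**Factoring $h'$ through $\mathcal D$.** Choose a projective simple normal crossings compactification on which every $g_\lambda$, $\lambda\in\Lambda$, extends to a morphism to $\mathbb P^1$. We may assume all intersections of boundary components $D_j$ are connected.

Put $\rho_j=\max(0,-\log\|s_j\|)$, where $s_j$ is the canonical section of $\mathcal O(D_j)$. Scale the metrics so that the $\rho_j$ are supported in neighbourhoods of the $D_j$ with nerve $\mathcal D$. Then $\rho=\sum\rho_j$ tends to infinity at the boundary, and $\operatorname{ev}=(\rho_j/\rho)_j$. By compactness,
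$$h'=\sum_j\rho_jv_j+O(1),\qquad v_j=\sum_{\lambda\in\Lambda}\max(0,-\operatorname{ord}_{D_j}g_\lambda)\,\lambda-\mathbf i\operatorname{ord}_{D_j}(z).$$
Here $\operatorname{ord}_{D_j}(z)\in M$ is the functional $\alpha\mapsto\operatorname{ord}_{D_j}z^\alpha$ on $N$.

Let $\psi:\mathcal D\to M_{\mathbb C}$ be linear on simplices, with the values $v_j$ at the vertices. View a point of $\mathcal D$ as a monomial valuation $\upsilon$. The zeros and poles of each $g_\lambda$ are disjoint, so
$$\psi(\upsilon)=\sum_{\lambda\in\Lambda}\max(0,-\upsilon(g_\lambda))\,\lambda-\mathbf i\,\upsilon(z).$$

Suppose $\psi(\upsilon)=0$. Then $\upsilon\ge0$ on $\mathbb C[A]$. Since $\upsilon$ has no centre on the affine variety $X$, the set $\Lambda'=\{\lambda\in\Lambda:\upsilon(g_\lambda)<0\}$ is nonempty. Its elements satisfy a linear relation with positive real coefficients, hence a relation $\sum n_\lambda\lambda=0$ with positive integer coefficients. Then $\prod_{\Lambda'}g_\lambda^{n_\lambda}$ lies in $\mathbb C[A]$ and has negative valuation, a contradiction.

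So $\phi=\psi/|\psi|$ is defined. Since $h'/\rho=\psi\circ\operatorname{ev}+O(1/\rho)$, outside a compact set we have
$$h/|h|\simeq h'/|h'|\simeq\phi\circ\operatorname{ev}.$$

**The degree.** For general $\vartheta\in M\otimes(\mathbb R/2\pi\mathbb Z)$, the subset $\{\vartheta\}\times M_{\mathbb C}$ of $B$ misses every $B_{\{e\}}$. Over it $\pi$ is a principal $T$-bundle with contractible base. So $h$ has a continuous section. Restricting the section to a large sphere shows that $\phi$ has a right homotopy inverse. Since $\mathcal D\simeq S^{2d-1}$, the map $\phi$ has degree $\pm1$ and is a homotopy equivalence. ∎

## 6. Proof of Theorem D

In this section $M$ is unimodular. The nonempty $B_J$ and $\mathcal E_J$ are then connected, and they form isomorphic posets. For a layer $Z$, let $\mathcal E_Z$ be the corresponding subvariety, and let $\mathcal E_Z^\circ$ be the complement in it of the smaller ones. Put
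$$I_Z=\{e:Z\subset B_{\{e\}}\},\qquad c_Z=\operatorname{rank}(a_e)_{e\in I_Z},\qquad m_Z=\Big|\sum_{J\subset I_Z\text{ independent}}(-1)^{|J|}\Big|.$$
We show that the two sides of Theorem D satisfy the same recursion.

### 6.1. The Betti recursion

This subsection is the multiplicative analogue of the decomposition in [PW].

Write $I=I_Z$. The set $X_Z=\pi^{-1}(Z)$ is the image of the locus where $x_e=y_e=0$ for $e\in I$. Translate $\xi$ by an element of $B$ so that $\xi_e=0$ for $e\in I$. Then $X_Z$ is the Betti space of the unimodular lattice $M\cap\mathbb Z^{E\setminus I}$. It has codimension $2c_Z$, and its elliptic arrangement complement is $\mathcal E_Z^\circ$.

**Lemma 6.1.** *The fibre of $\nu$ over a point of $\pi^{-1}(Z^\circ)$ is the union of the toric varieties of the bounded faces of the arrangement $\{a_e+r'_e=0\}_{e\in I}$ in $M_{\mathbb R}/I^\perp$. Moreover,*
$$IP(\tilde X)=\sum_Zm_Z\,(qt^2)^{c_Z}\,IP(X_Z).\tag{4}$$

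*Proof.* Represent the point by $p\in Y$ on the moment level set. Then $I=\{e:x_e=y_e=0\}$, and $p$ has stabiliser $K_I=K_{\mathbb C}\cap(\mathbb C^*)^I$. By the Hilbert–Mumford criterion, the $r$-semistable orbits over $[p]$ correspond to the $K_I$-orbits in the null cone $\mathcal N\subset\mathbb C^{2I}$. In this correspondence the coordinates outside $I$ are kept equal to those of $p$.

At $u=\operatorname{Re}h(p)$, the inequalities of $\Delta(p)$ indexed by $e\notin I$ are strict, and $\ell_e(u)=0$ for $e\in I$. So, for $r'$ close to $r$, semistability for $r'$ depends only on the inequalities indexed by $I$. There are finitely many patterns of vanishing coordinates, so one $r'$ works for all $p$. The fibre is therefore $\mathcal N^{ss}/K_I$. This is the core of a Lawrence toric variety, which has the stated description by [HS].

The fibre has dimension at most $c_Z$, so $\nu$ is semismall. Its components of dimension $c_Z$ correspond to bounded chambers, and there are $m_Z$ of these by Zaslavsky's theorem [Za]. They are distinguished by which coordinates vanish, so they have no monodromy. The decomposition theorem for semismall maps [BM, Sa] gives
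$$R\nu_*\mathbb Q\cong\bigoplus_ZIC_{X_Z}(-c_Z)[-2c_Z]^{\oplus m_Z},$$
and (4) follows. ∎

### 6.2. The generic polynomial

For integers $a,b$, let $C^{a,b}$ be the complex whose term of degree $c$ is
$$\bigoplus_{J\text{ independent},\ |J|=c}H^{a,b}(\mathcal E_J),$$
with differential the alternating sum of restrictions. If $N_J$ is the dual of $M_J$, then $H^{a,b}(\mathcal E_J)=\bigwedge^aN_J\otimes\bigwedge^bN_J\otimes\mathbb C$. Put
$$C(u,v,t)=\sum_{a,b,c}\dim H^c(C^{a,b})\,u^av^bt^{a+b+c}.$$

**Lemma 6.2.** $IP(\tilde X)=(qt)^d\,C(q,\,q^{-1}t^{-2},\,t)$.

*Proof.* First we show that $IP(\tilde X)$ does not depend on $\eta$. Let $\eta=\exp\sigma$ vary over $\sigma\in\mathbb C^E$, with $r'$ fixed. By the proof of Lemma 2.1, the spaces $\tilde X$ are the fibres of a submersion to $\mathbb C^E$. The cells of Proposition 2.2 sweep out submanifolds that are trivial bundles over $\mathbb C^E$. By the Thom isomorphism and the five lemma, restriction to any fibre is an isomorphism on the cohomology of every initial union. So the dimension of the kernel in (3) is independent of $\eta$.

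We may therefore assume that $A_J=\emptyset$ for all dependent $J$. Then $\{e:x_ey_e=0\}$ is independent at every point of $Y$. So every point is semistable, and the divisors $\{x_e=0\}$ have simple normal crossings. Their open strata are the cells $Q_J$ defined by the choice $w_e=x_e$ for all $e$.

The spectral sequence of the filtration by $|J|$ has $E_1$-terms $\bigoplus_{|J|=c}H^{i-2c}(Q_J)(-c)$, and $d_1$ is the residue map. These terms have weight $2(i-c)$, so all later differentials vanish. The forms $d\log x^\lambda$ for $\lambda\in M_J$, and $d\log z^\alpha$ for $\alpha\in N_J$, identify
$$H^*(Q_J,\mathbb C)=\textstyle\bigwedge M_J\otimes\bigwedge N_J\otimes\mathbb C .$$
Along $Q_{J\cup e}$, the function $x^\lambda$ has order $a_e(\lambda)$ and $z^\alpha$ is a unit. So the residue is contraction with $a_e$ on the first factor and restriction on the second. For graphs, this is the complex of [MSV] and [DMS, §6.6].

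Order $E$ and fix a generator $\omega$ of $\bigwedge^dM$. For $J=\{e_1<\dots<e_c\}$, the contraction $\omega_J=\iota_{a_{e_1}}\cdots\iota_{a_{e_c}}\omega$ generates $\bigwedge^{d-c}M_J$. Consider the isomorphisms
$$\textstyle\bigwedge^bN_J\to\bigwedge^{d-c-b}M_J,\qquad\gamma\mapsto\iota_\gamma\omega_J .$$
They turn the alternating restriction maps into the contractions with the $a_e$, up to the overall sign $(-1)^b$. So $(E_1,d_1)$ has the same cohomology as $\bigoplus_{a,b}C^{a,b}$.

The term of degree $c$ in $C^{a,b}$ has weight $2k$ and cohomological degree $i$, where $k=d+a-b$ and $i=k+c$. Finally,
$$q^kt^i=(qt)^d\,q^a\,(q^{-1}t^{-2})^b\,t^{a+b+c}.\qquad∎$$

### 6.3. The elliptic recursion

**Lemma 6.3.** $C(u,v,t)=\sum_Zm_Z\,t^{c_Z}\,H_c(\mathcal E_Z^\circ;u,v,t)$.

*Proof.* Regard the poset of layers as a finite topological space, in which the closure of $Z$ consists of the layers contained in $Z$. Let $\mathbb Q_Z$ be the constant sheaf on this closure. Let $\Sigma_Z$ be the simple sheaf whose only nonzero stalk is at $Z$. Since $\operatorname{Hom}(\mathcal G,\mathbb Q_Z)$ is dual to the stalk $\mathcal G_Z$, the sheaves $\mathbb Q_Z$ are injective. Restriction maps make
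$$\Phi^{a,b}:\mathbb Q_Z\mapsto H^{a,b}(\mathcal E_Z)$$
an additive functor on their finite direct sums.

For $Z'\subset Z$, let $OS(Z,Z')$ be the top degree part of the Orlik–Solomon algebra of the lattice of layers between them. The Orlik–Solomon complex of a nonempty central arrangement is acyclic [OT, Lemma 3.13]. Hence $\Sigma_Z$ has an injective resolution $\mathcal O_Z$ with terms
$$\mathcal O_Z^j=\bigoplus_{Z'\subset Z,\ c_{Z'}=c_Z+j}OS(Z,Z')^*\otimes\mathbb Q_{Z'} .$$
In particular,
$$\operatorname{Ext}^j(\Sigma_{Z'},\Sigma_Z)=0\quad\text{unless }j=c_{Z'}-c_Z.\tag{5}$$

Bibby [Bi] and Dupont [Du] show that the Orlik–Solomon spectral sequence of such an arrangement degenerates at $E_2$ and computes the weight-graded cohomology of the complement. In Poincaré dual form, their theorem says that
$$\dim H^j(\Phi^{a,b}\mathcal O_Z)=h^{a,b}\big(H_c^{a+b+j}(\mathcal E_Z^\circ)\big).\tag{6}$$

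Let $\mathcal I$ be the complex with terms $\mathcal I^c=\bigoplus\mathbb Q_{B_J}$, summed over independent $J$ with $|J|=c$, and with the alternating restriction maps. Then $\Phi^{a,b}\mathcal I=C^{a,b}$. The stalk of $\mathcal I$ at $Z$ is the augmented cochain complex of the independence complex of $I_Z$. Matroid complexes are shellable [Bj], so its cohomology lies in degree $c_Z$ and has dimension $m_Z$. Therefore
$$\mathcal H^c(\mathcal I)=\bigoplus_{c_Z=c}\Sigma_Z^{\oplus m_Z}.$$

The obstructions to splitting $\mathcal I$ into its cohomology sheaves lie in $\operatorname{Ext}^{c-c'+1}(\mathcal H^c,\mathcal H^{c'})$ for $c>c'$. These groups vanish by (5). So $\mathcal I$ is quasi-isomorphic to $\bigoplus_Z\mathcal O_Z[-c_Z]^{\oplus m_Z}$. Both are bounded complexes of injectives, so they are homotopy equivalent. Apply $\Phi^{a,b}$ and use (6). ∎

**Proof of Theorem D.** Lemmas 6.1–6.3 give
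$$\sum_Zm_Z(qt^2)^{c_Z}\Big(IP(X_Z)-(qt)^{d-c_Z}H_c(\mathcal E_Z^\circ;\,q,\,q^{-1}t^{-2},\,t)\Big)=0.$$
By induction on $d$, the terms with $Z\ne B$ vanish. The remaining term has $m_B=1$ and $c_B=0$, and its vanishing is the theorem. ∎

## 7. Proof of Proposition E

View $K_{2,4}$ as four paths of length two between two vertices, with edges $(j,0)$ and $(j,1)$ for $1\le j\le4$. Then
$$M\cong\{v\in\mathbb Z^4:\textstyle\sum v_j=0\},\qquad a_{(j,0)}=a_{(j,1)}=v_j,\qquad A=\{z_1z_2z_3z_4=1\}.$$
Take multiplicatively independent $\alpha,\beta\in U_1$ and put $\gamma=(\alpha,\alpha^{-1},\beta,\beta^{-1})$. Choose $r=\tau=0$, and choose $\theta$ so that $A_{\{(j,0)\}}=\{z_j=1\}$ and $A_{\{(j,1)\}}=\{z_j=\gamma_j\}$.

The dependent sets $J$ with $B_J\neq\emptyset$ are exactly
$$I_\epsilon=\{(j,\epsilon_j):1\le j\le4\},\qquad\epsilon\in\{0000,\ 1100,\ 0011,\ 1111\}.$$
By Lemma 6.1, $\nu$ is a homeomorphism away from a set $\Xi\subset h^{-1}(0)$ of four points, and $F=\nu^{-1}(\Xi)$ consists of four copies $\mathbb P^3_\epsilon$ of $\mathbb P^3$. Since $H^3(\tilde X,F)=H^3(X,\Xi)=H^3(X)$, there is an exact sequence of mixed Hodge structures
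$$H^2(\tilde X)\to H^2(F)=\mathbb Q(-1)^4\xrightarrow{\ \delta\ }H^3(X)\to H^3(\tilde X).$$

We show that $\delta\ne0$. By strictness, the image of the first map is the image of $W_2H^2(\tilde X)$. By (3), this group is spanned by the classes of the divisorial components of $\tilde X\setminus S_\emptyset=\bigcup_e\{w_e=0\}$. These components are the closures of the eight cells $S_{\{e\}}$. They dominate the eight distinct hypersurfaces $A_{\{e\}}$, so each divisor $\{w_e=0\}$ is irreducible. Thus $W_2H^2(\tilde X)$ is spanned by the Chern classes of the line bundles $\mathcal L_e$ given by the coordinate characters of $K_{\mathbb C}$.

The stabiliser $K_{I_\epsilon}$ is the diagonal $\mathbb C^*\subset(\mathbb C^*)^{I_\epsilon}$. So on $\mathbb P^3_\epsilon$, the bundles $\mathcal L_e$ with $e\in I_\epsilon$ restrict to one common generator of the Picard group, and the others are trivial. Using these generators, the image of $H^2(\tilde X)$ in $\mathbb Q^4$ consists of affine functions of $\epsilon$. Since $0000+1111=1100+0011$ as vectors, the image has dimension at most $3$. So $\delta\neq0$.

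Let $\kappa\ne0$ lie in the image of $\delta$. This image is pure of weight $2$, so $\kappa\notin W_1H^3(X)$. On the other hand, $\kappa$ vanishes on $\tilde X$, and hence on $X\setminus h^{-1}(0)$. The flat $\{0\}$ has codimension $3$, so every $2$-window misses it. Lemmas 3.1 and 3.2, applied to the constant sheaf, give $\kappa\in P_0H^3(X)=P_0H^3(\mathfrak D)$. ∎
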